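\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eh}{\wh{\mathbb{E}}}
\newcommand{\kl}[2]{D(#1\,\|\,#2)}
\newcommand{\pa}{\mathrm{pa}}

\title{A Short Proof that Chow-Liu Learns\\ Tree-Structured Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhattacharyya, Gayen, Price, and Vinodchandran (STOC, 2021) proved that, given $\Ot(|\Sigma|^3n/\eps)$ samples from a tree-structured distribution $P$ on $\Sigma^n$, the Chow-Liu algorithm finds a tree that represents $P$ up to KL divergence $\eps$, and that the dependence on $n$ and $\eps$ is nearly optimal. We give short, elementary proofs of both statements. The upper bound needs no conditional independence tester. It replaces each empirical mutual information by a sample average, and uses the fact that exchanging one edge of the true tree defines a likelihood ratio. This also reduces the sample bound to $\Ot(|\Sigma|^2n/\eps)$, answering a question from that paper. The lower bound compares two stars, and shows that $\Omega(\frac n\eps\log\frac n\eps\log\frac1\delta)$ samples are needed for failure probability $\delta\le1/3$.
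\end{abstract}

\section{Introduction}

A graphical model describes a high-dimensional distribution through a graph of dependencies among its coordinates. Trees are the basic case in which both learning and inference are tractable. Let $\Sigma$ be an alphabet of size $k\ge2$, and let $T$ be a tree on $[n]$. A distribution on $\Sigma^n$ is \emph{$T$-structured} if it can be generated by drawing a symbol at a root of $T$, and then drawing the symbol at each other node from a distribution that depends only on the node and on the symbol at its parent. It is \emph{tree-structured} if this holds for some $T$.

The standard way to choose a tree from data is due to Chow and Liu~\cite{CL68}: weight each pair of coordinates by its mutual information in the empirical distribution, and output a spanning tree $\wh T$ of maximum weight. With unlimited data this recovers a correct tree~\cite{CW73}. With a fixed number of samples one can only ask for a tree that is almost as good. Write $P_T$ for a $T$-structured distribution $Q$ minimizing the KL divergence $\kl PQ$. For a tree-structured $P$, call $T$ an \emph{$\eps$-approximate tree} if
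\[
  \kl{P}{P_T}\le\eps .
\]

Bhattacharyya, Gayen, Price, and Vinodchandran~\cite[Theorem~1.2]{BGPV21} proved that for every tree-structured $P$, the tree $\wh T$ is $\eps$-approximate with probability $1-\delta$ after
\begin{equation}\label{eq:old}
  O\!\left(\frac{k^3n}{\eps}\,\log\frac{nk}{\delta}\,\log\frac{nk\log(n/\delta)}{\eps}\right)
\end{equation}
samples, and that no algorithm improves the dependence on $n$ and $\eps$ by more than logarithmic factors. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Our Contributions}

We prove both halves of the theorem, each in a stronger form.

\begin{theorem}\label{thm:upper}
Let $P$ be a tree-structured distribution on $\Sigma^n$, let $0<\eps\le n$, and let $0<\delta<1$.\footnote{The restriction $\eps\le n$ is harmless, because every tree is $(n\log k)$-approximate.} Given
\[
  N\ \ge\ \frac{64\,n}{\eps}\left(k^2+\log\frac{n^3}{\delta}\right)\log\frac{16\,nk}{\eps}
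\]
independent samples from $P$, the Chow-Liu algorithm, with ties broken arbitrarily, returns an $\eps$-approximate tree with probability at least $1-\delta$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $n\ge3$, $0<\eps\le n/200$, and $0<\delta<1/2$. Suppose an algorithm takes $N$ samples and, for every tree-structured distribution on $\{0,1\}^n$, returns an $\eps$-approximate tree with probability at least $1-\delta$. Then
\[
  N\ \ge\ \frac{n}{64\,\eps}\,\log\frac n\eps\,\log\frac1{2\delta}.
\]
\end{theorem}

Up to a constant factor, the bound in Theorem~\ref{thm:upper} never exceeds~\eqref{eq:old}, and it has $k^2$ in place of $k^3$. Whether the cubic dependence could be improved was asked in~\cite[Section~2.4]{BGPV21}. Theorem~\ref{thm:lower} recovers the lower bound of~\cite[Theorem~7.6]{BGPV21} at $\delta=1/3$ and adds the dependence on $\delta$. For constant $k$ and $\delta\le1/n$, our two bounds agree up to a constant factor.

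The proof of Theorem~\ref{thm:upper} consists of three short lemmas and an edge-exchange argument. The background it needs is textbook material, and Appendix~\ref{app:background} includes proofs of the two facts we quote.

Most of the original proof is the analysis of a conditional independence tester~\cite[Theorem~1.3]{BGPV21}. We do not use this tester, but it follows from our argument in a few lines.

\begin{theorem}\label{thm:tester}
Let $X_1,X_2,X_3$ take values in $\Sigma$, and let $\eps,\delta\in(0,1)$. Let $I=I(X_1;X_2\mid X_3)$, and let $\wh I$ be the same quantity for the empirical distribution of $N\ge\frac{96}{\eps}(k^3+\log\frac2\delta)\log\frac{24k}{\eps}$ samples. With probability at least $1-\delta$, we have $\wh I<\eps/12$ if $I=0$, and $\wh I>I/4$ if $I\ge\eps$.
\end{theorem}

\subsection{Related Work}

The closest work is~\cite{BGPV21}. It writes mutual information as a sum of nonnegative terms, one for each pair of symbols, and approximates each term in two regimes. Separate case analyses for completeness and soundness give an independence tester. This is lifted to a conditional tester, which is then applied four times for each wrong edge of $\wh T$. We keep the last step of that proof, in which wrong edges are exchanged for true ones and a linear inequality is summed over the exchanges. We replace everything that leads up to that inequality.

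Daskalakis and Pan~\cite{DP21} independently analyzed Chow-Liu for binary alphabets, using a hierarchy of edge strengths and the subadditivity of squared Hellinger distance. Their guarantee is in total variation, where it is optimal, and is a logarithmic factor better than what follows from a KL bound. The approach through conditional independence testing has since been used for polytrees~\cite{CYBC24} and Gaussian trees~\cite{WGT24,GKS24}. Testers with better dependence on the alphabet are known~\cite{SST25}, but they do not use the plug-in statistic on which Chow-Liu relies. Bhattacharyya, Gayen, George John, Sen, and Vinodchandran~\cite{BGJ24} learn tree-structured distributions from $\Ot(nk^2/\eps)$ samples with a different algorithm, whose output is a mixture of trees. They note that Chow-Liu was not known to achieve this bound.

Our ingredients have precedents. Tan, Anandkumar, Tong, and Willsky~\cite{TATW11} studied the event that a non-edge overtakes an edge on its path, and the difference of the two information densities appears in their approximation of the error exponent. Bresler and Karzand~\cite{BK20} applied Bernstein's inequality to such pairs in Ising models. The identity behind Lemma~\ref{lem:linear} is the usual first-order expansion of a plug-in estimator. Lemma~\ref{lem:tail} is a version of a known principle for log-likelihood ratios. Its first hypothesis is the \emph{central condition} of~\cite{vEGM15}, and control of the upper tail is used to obtain KL bounds by Wong and Shen~\cite{WS95} and by Gr\"unwald and Mehta~\cite{GM20}; see also~\cite{Kaj26}. We prove the version we need directly. What we add is the observation that a single edge exchange satisfies both hypotheses, and that linearizing it costs only an error that depends on \emph{pairs} of variables.

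\section{Proof Overview}

\subsection{Finding an Approximate Tree}

Let $T^*$ be the true tree, and let $w$ and $\wh w$ be the true and empirical mutual information weights. As in~\cite{BGPV21}, it suffices to compare each non-edge $ab$ with each edge $uv$ on the path from $a$ to $b$ in $T^*$. We show that, for $\eta=\eps/(8n)$,
\begin{equation}\label{eq:goal}
  \wh w(uv)-\wh w(ab)\ \ge\ \tfrac12\bigl(w(uv)-w(ab)\bigr)-4\eta .
\end{equation}
The difficulty is that a single weight can fluctuate by about $N^{-1/2}$, whereas $\eta$ is about $1/N$.

\paragraph{Linearization.} The weight $w(uv)$ is the mean of the information density $\iota_{uv}=\log\frac{P(x_u,x_v)}{P(x_u)P(x_v)}$. The empirical weight $\wh w(uv)$ is within $\Ot(k^2/N)$ of the sample average of this same function. So the left side of~\eqref{eq:goal} is essentially an average of independent copies of $L=\iota_{uv}-\iota_{ab}$.

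\paragraph{An exchange is a likelihood ratio.} The four variables form a Markov chain in the order $a,u,v,b$. Multiplying their law by $e^{-L}$ cuts the link $uv$ and creates the link $ab$, giving a chain in the order $u,a,b,v$. Hence $\E e^{-L}\le1$. This prevents $L$ from fluctuating much unless its mean is large, and a Chernoff bound gives~\eqref{eq:goal}.

\subsection{The Lower Bound}

Take a star whose center is $1$ with a small probability $p$, and whose leaves are $0$ whenever the center is. With $o(1/p)$ samples the learner probably sees only zeros, and cannot locate the center. Yet each edge that misses the center costs $\Omega(p\log\frac1p)$.

\subsection{Questions}

For constant $k$ and $\delta$, our bounds differ by a factor of $\log n$, and we do not know which is tight. We also do not know whether some other algorithm finds an $\eps$-approximate tree with subquadratic dependence on $k$.

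\subsection{Organization}

Section~\ref{sec:prelim} sets up notation. Section~\ref{sec:conc} proves the two concentration lemmas, and Section~\ref{sec:tree} deduces Theorem~\ref{thm:upper}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. The proof of Theorem~\ref{thm:tester} is in Appendix~\ref{app:tester}.

\section{Notation and Preliminaries}\label{sec:prelim}

Logarithms are natural. Let $X=(X_1,\dots,X_n)\sim P$. We write $P(x_u,x_v)$, $P(x_u\mid x_v)$, and so on for marginal and conditional probabilities. Let $\wh P$ be the empirical distribution of $N$ independent samples, and let $\E$ and $\Eh$ denote expectation under $P$ and $\wh P$. Functions of $x$ need only be defined on the support of $P$, which contains that of $\wh P$. No positivity assumption is made on $P$.

For distinct $u,v\in[n]$, put
\[
  \iota_{uv}(x)=\log\frac{P(x_u,x_v)}{P(x_u)P(x_v)},\qquad w(uv)=\E\,\iota_{uv}=I(X_u;X_v),
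\]
and let $\wh w(uv)$ be the mutual information of the same coordinates under $\wh P$. The weights $w(T)$ and $\wh w(T)$ of a tree are the sums over its edges. For $S\subseteq[n]$, let $D_S=\kl{\wh P_S}{P_S}$ be the divergence between the empirical and true marginals on $S$. By the chain rule for KL divergence,
\begin{equation}\label{eq:mono}
  0\le D_S\le D_{S'}\qquad\text{whenever }S\subseteq S'.
\end{equation}

If $P$ is $T^*$-structured, the choice of root is immaterial, and the variables along any path of $T^*$ form a Markov chain. We use two more classical facts.

\begin{fact}[\cite{CL68}]\label{fact:CL}
If $P$ is $T^*$-structured, then $\kl{P}{P_T}=w(T^*)-w(T)$ for every tree $T$.
\end{fact}

\begin{fact}[Method of types, {\cite[Theorem~11.2.1]{CT06}}]\label{fact:types}
Let $\wh R$ be the empirical distribution of $N$ independent samples from a distribution $R$ on $m$ points. For $0<\eta\le1$,
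\[
  \Pr\bigl[\kl{\wh R}{R}\ge\eta\bigr]\ \le\ (N+1)^m e^{-N\eta}\ \le\ (2m/\eta)^m e^{-N\eta/2}.
\]
\end{fact}

\section{Concentration of Empirical Information}\label{sec:conc}

\paragraph{Setup.} In this section $P$ is any distribution on $\Sigma^n$. Fix $\eta,\gamma\in(0,1)$, put $\ell=\log(2k/\eta)>1$, and assume that
\begin{equation}\label{eq:N}
  N\ \ge\ \frac{8\ell}{\eta}\left(k^2+\log\frac1\gamma\right).
\end{equation}

\subsection{Linearization}

\begin{lemma}\label{lem:linear}
For each pair $uv$, we have $|\wh w(uv)-\Eh\,\iota_{uv}|<\eta$ with probability at least $1-\gamma$.
\end{lemma}

\begin{proof}
Collecting logarithms,
\[
  \wh w(uv)-\Eh\,\iota_{uv}
  =\Eh\left[\log\frac{\wh P(x_u,x_v)}{\wh P(x_u)\wh P(x_v)}-\log\frac{P(x_u,x_v)}{P(x_u)P(x_v)}\right]
  =D_{uv}-D_u-D_v .
\]
By~\eqref{eq:mono}, this lies in $[-D_{uv},D_{uv}]$. Fact~\ref{fact:types} with $m=k^2$ gives $\Pr[D_{uv}\ge\eta]\le e^{2k^2\ell-N\eta/2}\le\gamma$.
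\end{proof}

\subsection{A Lower Tail Bound}

\begin{lemma}\label{lem:tail}
Let $L$ be a fixed real function with $\E e^{-L}\le1$ and $\E e^{L/2}\le k$. Then $\Eh L>\frac12\E L-2\eta$ with probability at least $1-\gamma$.
\end{lemma}

\begin{proof}
Put $B=4\ell$ and $\lambda=1/(2B)$. Let
\[
  \phi(t)=e^{-t}-1+t=t^2g(t),\qquad\text{where } g(t)=\int_0^1(1-s)e^{-st}\,ds
\]
is positive and decreasing. We claim that for all real $t$,
\begin{equation}\label{eq:pointwise}
  \phi(\lambda t)\ \le\ \frac\lambda2\,\phi(t)+\frac{\lambda\eta}{k}\,e^{t/2}.
\end{equation}
If $t\le0$, then $g(\lambda t)\le g(t)$. If $0\le t\le B$, then $g(\lambda t)\le\frac12\le1-\frac1B\le Bg(B)\le Bg(t)$. Either way, $\phi(\lambda t)\le\lambda^2B\phi(t)=\frac\lambda2\phi(t)$. If $t>B$, then $\phi(\lambda t)\le\lambda t\le2\lambda e^{t/4}\le2\lambda e^{-\ell}e^{t/2}=\frac{\lambda\eta}{k}e^{t/2}$. This proves~\eqref{eq:pointwise}.

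Let $\mu=\E L$. The first hypothesis says that $\E\phi(L)\le\mu$. With~\eqref{eq:pointwise} and the second hypothesis, this gives
\[
  \E e^{-\lambda L}=1-\lambda\mu+\E\phi(\lambda L)\ \le\ 1-\frac{\lambda\mu}{2}+\lambda\eta\ \le\ e^{-\lambda(\mu/2-\eta)}.
\]
By independence, Markov's inequality, and~\eqref{eq:N},
\[
  \Pr\bigl[\Eh L\le\mu/2-2\eta\bigr]\ \le\ e^{\lambda N(\mu/2-2\eta)}\bigl(\E e^{-\lambda L}\bigr)^N\ \le\ e^{-N\eta/(8\ell)}\ \le\ \gamma.\qedhere
\]
\end{proof}

\section{Tree Structure Recovery}\label{sec:tree}

Now let $P$ be $T^*$-structured. Call $(uv,ab)$ an \emph{exchange} if $ab\notin T^*$ and $uv$ is an edge of the path from $a$ to $b$ in $T^*$. We name the endpoints so that the path visits $a,u,v,b$ in this order, allowing $a=u$ or $v=b$.

\begin{lemma}\label{lem:exchange}
For every exchange $(uv,ab)$, the function $L=\iota_{uv}-\iota_{ab}$ satisfies $\E e^{-L}\le1$ and $\E e^{L/2}\le k$.
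\end{lemma}

\begin{proof}
The variables $X_a,X_u,X_v,X_b$ form a Markov chain. So on their support,
\begin{align*}
  P(x_a,x_u,x_v,x_b)\,e^{-L}
  &=P(x_a,x_u)\,P(x_v\mid x_u)\,P(x_b\mid x_v)\cdot\frac{P(x_v)}{P(x_v\mid x_u)}\cdot\frac{P(x_a,x_b)}{P(x_a)P(x_b)}\\
  &=P(x_a,x_b)\,P(x_u\mid x_a)\,P(x_v\mid x_b).
\end{align*}
The last expression is a probability mass function. (If $a=u$ or $v=b$, the corresponding factor is $1$ and there is one variable fewer.) Summing over the support gives $\E e^{-L}\le1$.

Next, $e^{\iota_{uv}}\le1/P(x_u)$, so $\E e^{\iota_{uv}}\le k$. Also $\E e^{-\iota_{ab}}\le\sum_{x_a,x_b}P(x_a)P(x_b)=1$. By Cauchy--Schwarz, $\E e^{L/2}\le\sqrt k\le k$.
\end{proof}

The proof ends as in~\cite[Section~5.2]{BGPV21}, with the classical exchange property of spanning trees.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $\eta=\eps/(8n)$ and $\gamma=\delta/n^3$, so that the assumption on $N$ is exactly~\eqref{eq:N}. Apply Lemma~\ref{lem:linear} to every pair. Apply Lemma~\ref{lem:tail} to every exchange, as Lemma~\ref{lem:exchange} permits. These are at most $\binom n2+(n-1)\binom n2\le n^3$ applications, so with probability at least $1-\delta$ they all succeed. In that case every exchange satisfies~\eqref{eq:goal}:
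\[
  \wh w(uv)-\wh w(ab)\ \ge\ \Eh[\iota_{uv}-\iota_{ab}]-2\eta\ \ge\ \tfrac12\bigl(w(uv)-w(ab)\bigr)-4\eta .
\]

Transform $\wh T$ into $T^*$ as follows. While the current tree has an edge $ab\notin T^*$, delete it. This leaves two components, one containing $a$ and one containing $b$. Some edge $uv$ of the path from $a$ to $b$ in $T^*$ joins them; insert it. Each step is an exchange and reduces the number of edges outside $T^*$, so there are fewer than $n$ steps. Summing~\eqref{eq:goal} over the steps, and using that $\wh T$ maximizes $\wh w$, we get
\[
  0\ \ge\ \wh w(T^*)-\wh w(\wh T)\ \ge\ \tfrac12\bigl(w(T^*)-w(\wh T)\bigr)-4\eta n .
\]
By Fact~\ref{fact:CL}, $\kl{P}{P_{\wh T}}=w(T^*)-w(\wh T)\le8\eta n=\eps$.
\end{proof}

\section{Lower Bound for Structure Recovery}\label{sec:lower}

The lower bound in~\cite{BGPV21} combines $n/3$ independent three-variable instances. We use a single pair of distributions.

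\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $M=n/\eps$ and $p=32/(M\log M)$. Since $M\ge200$, we have $\sqrt M\log M>64$. Hence $1/(2p)>\sqrt M$, and in particular $p<1/2$.

For $r\in\{1,2\}$, define $P^{(r)}$ as follows. With probability $1-p$, all coordinates are $0$. Otherwise $X_r=1$, and the other coordinates are independent fair bits. This distribution is structured on the star with center $r$.

For distinct leaves $i,j$, the pair $(X_i,X_j)$ takes each of the values $01$, $11$, $10$ with probability $p/4$. Keeping only these three terms of the conditional entropy, and using $\Pr[X_j=0]\ge\frac12$, gives $H(X_i\mid X_j)\ge\frac p2\log2+\frac p4\log\frac2p$. Also $H(X_i\mid X_r)=p\log2$. Therefore
\[
  w(ir)-w(ij)=H(X_i\mid X_j)-H(X_i\mid X_r)\ \ge\ \frac p4\log\frac1{2p}\ >\ \frac p8\log M=\frac{4\eps}{n}.
\]
All edges at $r$ have the same weight. So by Fact~\ref{fact:CL}, a tree with at least $n/4$ edges avoiding $r$ is not $\eps$-approximate for $P^{(r)}$.

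In any tree, the degrees of nodes $1$ and $2$ sum to at most $n$. One of these nodes is therefore avoided by at least $n-1-\lfloor n/2\rfloor\ge n/4$ edges. Thus no tree is $\eps$-approximate for both $P^{(1)}$ and $P^{(2)}$.

It follows that for some $r$, the algorithm's output on $N$ all-zero samples fails for $P^{(r)}$ with probability at least $1/2$ over its internal randomness. Under $P^{(r)}$ that input has probability $(1-p)^N\ge e^{-2pN}$. Hence $\delta\ge\frac12e^{-2pN}$, which gives
\[
  N\ \ge\ \frac1{2p}\log\frac1{2\delta}=\frac{M\log M}{64}\log\frac1{2\delta}.\qedhere
\]
\end{proof}

\appendix

\section{Proofs of Background Facts}\label{app:background}

\begin{proof}[Proof of Fact~\ref{fact:CL}]
Root $T$, and let $\pa(v)$ be the parent of $v$, with no conditioning at the root. For a $T$-structured $Q$, nonnegativity of KL divergence gives
\[
  \kl PQ=-H(X)+\sum_v\E\log\frac1{Q(X_v\mid X_{\pa(v)})}\ \ge\ -H(X)+\sum_vH(X_v\mid X_{\pa(v)}),
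\]
with equality when $Q$ uses the conditional probabilities of $P$. Hence $\kl P{P_T}=\sum_vH(X_v)-H(X)-w(T)$. Subtract the same identity for $T^*$, whose left side is $0$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:types}]
If a sequence of $N$ points has empirical distribution $Q$, its probability under $R^{\otimes N}$ is $e^{-N\kl QR}$ times its probability under $Q^{\otimes N}$. So $\Pr[\wh R=Q]\le e^{-N\kl QR}$. There are at most $(N+1)^m$ possible $Q$, which gives the first inequality. The second follows from $N+1\le\frac{2m}{\eta}\bigl(1+\frac{N\eta}{2m}\bigr)\le\frac{2m}{\eta}e^{N\eta/(2m)}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:tester}}\label{app:tester}

Take $\eta=\eps/12$ and $\gamma=\delta/2$, so that~\eqref{eq:N} holds even with $k^3$ in place of $k^2$. Let
\[
  L=\log\frac{P(x_1,x_2\mid x_3)}{P(x_1\mid x_3)P(x_2\mid x_3)},\qquad\text{so that }\E L=I.
\]
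Collecting logarithms gives $\wh I-\Eh L=(D_{123}-D_{13})-(D_{23}-D_3)$. By~\eqref{eq:mono}, both brackets lie in $[0,D_{123}]$. So by Fact~\ref{fact:types}, $|\wh I-\Eh L|<\eta$ except with probability at most $e^{3k^3\ell-N\eta/2}\le\gamma$.

If $I=0$, then $L=0$ on the support, and hence $\wh I<\eta$.

Suppose $I\ge\eps$. We have $\E e^{-L}\le\sum P(x_1,x_3)P(x_2\mid x_3)=1$. Also $e^L\le1/P(x_1\mid x_3)$, so $\E e^{L/2}\le(\E e^L)^{1/2}\le\sqrt k$. By Lemma~\ref{lem:tail}, except with a further probability $\gamma$, we get $\wh I>I/2-3\eta\ge I/4$. \qed

\end{document}
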